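# Optimal squeezing of light scattered from many-body phases of ultracold atoms in quantum optical lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Atoms in an optical lattice can squeeze the light that they scatter into a cavity. The best squeezing has been estimated perturbatively, giving a variance proportional to the ratio of the cavity decay rate $\kappa$ to the detuning $|\Delta_c|$. We optimise the stationary intracavity squeezing in the thermodynamic limit, over all atomic spectra and illumination geometries, with no expansion in tunnelling, interaction, coupling or loss. For a pump at or above the cavity resonance, the optimum is exactly 6 dB. This value can be approached at every decay rate and every detuning. For a pump far below resonance, the optimal variance scales as $\sqrt{\kappa/|\Delta_c|}$. For light-matter ground states it is asymptotically $\sqrt{\pi\kappa/|\Delta_c|}$ times the vacuum value. Structured illumination of a Bose-Hubbard ring approaches both optima.

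## 1. Introduction.

An optical lattice inside a cavity combines short-range atomic processes with long-range interactions carried by light. Experiments have produced self-organised insulators and supersolids in this setting [1–3]. The atoms also act on the light, and can reduce its noise below that of the vacuum.

Caballero-Benitez and Mekhov [4] studied this effect by canonical transformations. They kept the leading corrections in the tunnelling and interaction energies divided by $\Delta_c$, and introduced $\kappa$ phenomenologically. They found a superposition of squeezed coherent states. Let $v$ be the smallest quadrature variance in units of the vacuum variance. For Hermitian light-matter coupling and $\kappa\le|\Delta_c|$, their optimum is

$$
v\approx\frac{2\kappa|\Delta_c|}{\Delta_c^2+\kappa^2}+\text{atomic fluctuation terms}.\tag{1}
$$

Later work has treated loss systematically in atom-only master equations [5,6]. It has also expressed the light in the thermodynamic limit through the susceptibility of the matter [7–9]. Without loss, squeezing can be perfect at a superradiant critical point [10], and exact sum rules constrain the ground state when the matter couples to one quadrature [11].

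With loss, the usual benchmark is the 3 dB limit of parametric driving [12,13]. Reservoir engineering exceeds it by using a second damped mode [14–16], subject to commutator bounds for Markovian networks [17]. In the rotating frame, such a mode absorbs at both positive and negative frequencies. Atoms in equilibrium, illuminated by a single pump, absorb only at positive frequencies. To our knowledge, the squeezing allowed under this restriction has not been determined.

Here we address this problem for arbitrary coupling to both quadratures. With $\delta=\max(-\Delta_c,0)/\kappa$, we show the following.

1. Every stable phase obeys $1/v\le2+2\sqrt{1+\min(\delta,\delta^2/4)}$.
2. For every $\kappa$ and $\Delta_c$, there are stable phases with $v$ below any number greater than $1/4$. Hence **the optimum for $\Delta_c\ge0$ is exactly $v=1/4$, or 6 dB**.
3. For $\Delta_c<0$, every light-matter ground state obeys $1/v\le4+\sqrt{\delta/\pi}$. The optimum over these states is **$v=(1+o(1))\sqrt{\pi/\delta}$** as $\delta\to\infty$.

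Thus a lossy cavity permits more squeezing than (1) suggests, while a very good cavity permits less.

We borrow from control theory the use of right-half-plane zeros and Bode integrals to bound performance [18,19]. Our 6 dB design combines the cooling of a Bogoliubov mode [14] with a band-edge bound state [20]. The main new ingredient is a virial identity that forces the required zeros to exist.

## 2. The system.

We use the model of [4], with $\hbar=1$, in the frame rotating with the pump:

$$
\mathcal H=\mathcal H^b+\omega\,\hat a^\dagger\hat a+g_2\hat a^\dagger\hat F+g_2^*\hat a\hat F^\dagger,\qquad \omega=-\Delta_c .\tag{2}
$$

The cavity amplitude decays at rate $\kappa>0$. The Bose-Hubbard Hamiltonian $\mathcal H^b$ has on-site interaction $U$ and tunnelling $t_0$, which we allow to be complex. The light couples to densities and bonds through

$$
\hat F=\sum_jJ_{j,j}\hat n_j+\sum_{\langle i,j\rangle}J_{i,j}(\hat b_i^\dagger\hat b_j+\mathrm{h.c.}),
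$$

with complex coefficients set by the illumination. Writing $\hat a=(X+iP)/\sqrt2$, the coupling becomes $-XF_1-PF_2$ with Hermitian $F_1,F_2$.

We take the number of sites $N_s\to\infty$ at fixed $|g_2|^2N_s$, before the long-time limit. The fluctuations about a stationary mean field are then Gaussian, and the atoms enter only through their exact susceptibility [7–9]. Heating by the cavity is suppressed by the atom number [3]. This standard description is our starting point, and we make no further approximation. It does not cover critical points with non-Gaussian fluctuations.

For atoms in their ground state, or at any positive temperature, the susceptibility of $(F_1,F_2)$ is

$$
\Sigma(s)=\Sigma_\infty+\int_0^\infty\left[\frac{d\mu(E)}{E-is}+\frac{d\bar\mu(E)}{E+is}\right],\qquad \operatorname{Re}s>0.\tag{3}
$$

Here $\mu$ is a positive semidefinite $2\times2$ matrix measure on $E>0$, with $\int d\operatorname{tr}\mu/(1+E)<\infty$. The bar denotes complex conjugation. The real matrix $\Sigma_\infty\ge0$ represents excitations of very high energy. All orders in $t_0$ and $U$ are contained in (3).

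Equivalently, the atoms act as oscillators with positive energy $H_m$ and with $F_1,F_2$ linear in their coordinates. For $R=(X,P)^T$,

$$
H=\tfrac12R^T(\omega-\Sigma_\infty)R-XF_1-PF_2+H_m .\tag{4}
$$

Minimising over the atoms shows that $H\ge0$ exactly when $\Sigma(0)\le\omega$. In that case we speak of a *light-matter ground state*.

Let $\mathsf J=\begin{pmatrix}0&1\\-1&0\end{pmatrix}$. With loss, the cavity propagator $\Phi(t)$ has Laplace transform $\hat\Phi$ and response matrix $\chi$ given by

$$
\hat\Phi=[s+\kappa-\mathsf J(\omega-\Sigma)]^{-1},\qquad \chi=-\hat\Phi\mathsf J=[(s+\kappa)\mathsf J+\omega-\Sigma]^{-1}.\tag{5}
$$

A phase is *stable* if $\hat\Phi$ is analytic and bounded for $\operatorname{Re}s>0$ and $\Phi$ is square integrable. Real frequencies correspond to $s=-i\nu+0$. For matrices we write $\operatorname{Im}Z=(Z-Z^\dagger)/2i$.

A rotation of the quadratures preserves the form (3). We may therefore call the squeezed quadrature $P$. Its stationary variance at zero temperature is

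$$
\frac v2=\kappa\int_0^\infty(\Phi_{21}^2+\Phi_{22}^2)\,dt+\frac1\pi\int_0^\infty A\,d\nu,\qquad A=(\chi\operatorname{Im}\Sigma\,\chi^\dagger)_{22}.\tag{6}
$$

The first term is the vacuum noise entering the cavity, and the second is the atomic noise. A singular part of $\mu$ adds nothing, because for bounded $\chi$ the two terms already exhaust the commutator of the quadratures.

Temperature only increases the atomic noise. Mixing several symmetry-broken components cannot lower the variance below that of the best one. Our lower bounds on $v$ therefore hold in both situations.

## 3. Method.

### 3.1 Auxiliary dynamics with gain.

Fix $k>0$, and put $K=k+2\kappa$ and $\omega_+=\max(\omega,0)$. In the classical equations for (4), with cavity coordinates $(x,p)$, we add two fictitious feedback terms:

$$
\dot x=\partial_pH-\kappa x-\omega_+p,\qquad \dot p=-\partial_xH-\kappa p+Kp .\tag{7}
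$$

The atoms obey Hamilton's equations. The first feedback term replaces $H$ by $H-\omega_+p^2/2$. The coefficient of $p^2/2$ then becomes

$$
h=\omega-\omega_+-\Sigma_{\infty,22}\le0 .
$$

The feedback has rank one, so the characteristic determinant of (7) is $d(s)\det\hat\Phi^{-1}$, where

$$
d(s)=1-K\hat\Phi_{22}(s)+\omega_+\hat\Phi_{21}(s).\tag{8}
$$

We will prove the following property.

> In a stable phase, $d$ has in $\operatorname{Re}s>0$ one real zero, two real zeros, or a conjugate pair of zeros, whose sum $\tau$ is at least $k/2$.

Zeros are counted with multiplicity. We first treat finitely many atomic modes $(q_n,\pi_n)$, with $h<0$. Then (7) reads $\dot\zeta=\mathcal A\zeta$ for a real matrix $\mathcal A$.

### 3.2 A virial identity.

The symplectic form $\sigma=\sigma_c+\sigma_m$ has cavity and matter parts

$$
\sigma_c(\zeta,\zeta')=px'-xp',\qquad \sigma_m(\zeta,\zeta')=\sum_n(\pi_nq_n'-q_n\pi_n').
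$$

Hamiltonian motion conserves $\sigma$. The remaining rates in (7) add up to $k$, so $\dot\sigma=k\sigma_c$ along any two solutions.

Suppose that a real plane is invariant under $\mathcal A$, and that $\mathcal A$ has trace $k/2$ on it. On this plane we also have $\dot\sigma=(k/2)\sigma$. Hence $\sigma_m=\sigma_c$ there.

The plane contains a vector $\zeta\ne0$ with $x=0$. For this vector, the equations of motion give

$$
\sigma_c(\zeta,\mathcal A\zeta)=hp^2-pF_2,\qquad \sigma_m(\zeta,\mathcal A\zeta)=2H_m-pF_2 .\tag{9}
$$

The coupling terms cancel when these are equated, leaving $2H_m=hp^2$. Since $H_m$ is positive definite and $h<0$, this forces $\zeta=0$. Therefore **no invariant real plane has trace $k/2$**.

### 3.3 Counting the growing modes.

Multiply $F_1,F_2$ by $\lambda\in[0,1]$. The preceding conclusion holds for every $\lambda$. List the eigenvalues $s_i$ of $\mathcal A$ with multiplicity, and count the pairs $i<j$ with $\operatorname{Re}(s_i+s_j)>k/2$.

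Complex conjugation permutes the pairs. A pair that it fixes consists of two real or two conjugate eigenvalues, and is the spectrum of an invariant real plane. By Section 3.2 and compactness, the sums of such pairs stay away from $k/2$. All other pairs enter or leave the count together with their conjugates. The parity of the count is thus independent of $\lambda$.

At $\lambda=0$ the cavity pair has sum $k$, and the atomic eigenvalues are $\pm iE_n$. The cavity pair is the only fixed pair counted, so the count is odd. It is then odd at $\lambda=1$. Consequently there is a real or conjugate pair with $s_1+s_2>k/2$.

### 3.4 Continuous spectra.

For general (3), approximate $\mu$ by finite sums and replace $h$ by $h-1/n$. The approximations can be chosen so that $\Sigma_n\to\Sigma$ locally uniformly in $\operatorname{Re}s>0$, and $\Sigma_n=o(|s|)$ uniformly in $n$ for $\operatorname{Re}s\ge k/4$.

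Order each pair so that $\operatorname{Re}s_1\ge\operatorname{Re}s_2$. Then $\operatorname{Re}s_1>k/4$, so the pairs are bounded and a subsequence converges. By Hurwitz's theorem, the limits in $\operatorname{Re}s>0$ are zeros of the limiting determinant. If the limit of a real $s_2$ is not positive, the limit of $s_1$ alone is at least $k/2$.

Finally, stability means that $\det\hat\Phi^{-1}$ has no zeros in $\operatorname{Re}s>0$. The zeros found therefore belong to $d$, which proves the property.

## 4. Quantum properties of the scattered light.

### 4.1 Squeezing limit for arbitrary phases.

From the zeros of $d$ we build a real decaying function $w(t)$, with Laplace transform

$$
\hat w=\frac{s}{(s+s_1)(s+s_2)},\qquad\text{or}\qquad\hat w=\frac1{s+s_1}\quad\text{for a single zero}.
$$

It is a combination of the $e^{-s_it}$ with $w(0)=1$. A double zero also contributes $te^{-s_1t}$. Hence (8) gives

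$$
\int_0^\infty w\,(K\Phi_{22}-\omega_+\Phi_{21})\,dt=1 .\tag{10}
$$

On the frequency axis $\operatorname{Re}(1/\hat w)=\tau$, so $|\hat w|^2=\operatorname{Re}\hat w/\tau$. It follows that

$$
\int_0^\infty w^2dt=\frac1{2\tau},\qquad |\operatorname{Im}\hat w|\le\frac1{2\tau}.
$$

Write $k=2\kappa\theta$, so that $K=2\kappa(1+\theta)$ and $\tau\ge\kappa\theta$. The Cauchy-Schwarz inequality, applied to (10) and the first term of (6), yields

$$
\frac1v\le\frac{(1+\theta)^2+\delta^2/4}{\theta}.
$$

The choice $\theta=\sqrt{1+\delta^2/4}$ gives $1/v\le2+2\sqrt{1+\delta^2/4}$.

For large $\delta$ we use the commutator $[P(t),P(0)]=i\Phi_{21}(t)$. The stationary correlation function is $\langle P(t)P(0)\rangle=\int e^{-i\nu t}dm(\nu)$, where $m$ is a positive measure of mass $v/2$. Thus $\Phi_{21}(t)=-2\int\sin(\nu t)\,dm$, and

$$
\left|\int_0^\infty w\,\Phi_{21}\,dt\right|\le v\sup_\nu|\operatorname{Im}\hat w|\le\frac v{2\tau}.
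$$

Using this for the second term of (10), we obtain

$$
1\le(1+\theta)\sqrt{v/\theta}+\frac{\delta v}{2\theta}.
$$

For $\theta=1/(4v)$ this becomes $1\le4v+4\delta v^2$. Combining the two estimates, every stable phase satisfies

$$
\boxed{\ \frac1v\le2+2\sqrt{1+\min(\delta,\delta^2/4)}\ }\tag{11}
$$

In particular, $v\ge1/4$ whenever $\Delta_c\ge0$.

### 4.2 Squeezing limit for light-matter ground states.

Now let $\omega>0$ and $H\ge0$. We compare the system with the lossless one generated by $H'=H-\kappa xp$. This is (7) with $K=2\kappa$ and without the $\omega_+$ term. We mark its response functions with primes, and define

$$
T=\hat\Phi_{22},\qquad S=1-2\kappa T,\qquad G=\hat\Phi'_{12},\qquad g=\hat\Phi_{11}-2\kappa\det\hat\Phi .
$$

The rank-one inversion formula shows that the second row of $\hat\Phi'$ is that of $\hat\Phi$ divided by $S$. It also gives $\hat\Phi'_{11}=g/S$. The function $g$ is bounded and analytic, with $g\sim1/s$ for large real $s$.

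**A sum rule.** The function $G$ is the response of $x$ to a force added to $\dot p$. Assume $G\not\equiv0$, since otherwise (12) below is trivial. Take $s=\gamma+i\eta$ with $\gamma,\eta>0$, away from the zeros and poles of $G$. The force $\operatorname{Im}(e^{st}/G)$ drives the solution $x(t)=\operatorname{Im}e^{st}$. The work done up to $t=0$ is

$$
H'(0)=\int_{-\infty}^0\operatorname{Im}(e^{st}/G)\operatorname{Im}(se^{st})\,dt=\frac{\eta}{4\gamma}\operatorname{Im}\frac1G .
$$

At $t=0$ we have $x=0$, so $H'=H$ and $\partial_pH=\dot x=\eta$. Positivity of $H$ implies $(\partial_pH)^2\le2H\,\partial_p^2H\le2\omega H$. Therefore

$$
\operatorname{Im}(1/G)\ge\operatorname{Im}(s^2)/\omega .
$$

As a function of $y=s^2$, $-G$ thus maps the upper half-plane into itself, with $|G|\le\omega/\operatorname{Im}y$. By the Herglotz representation, it is the Cauchy transform of a positive measure of mass at most $\omega$. Keeping only the part of this measure at $y=-\nu^2$ gives

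$$
\frac2\pi\int_0^\infty\nu\operatorname{Im}G\,d\nu\le\omega .\tag{12}
$$

**A spectral inequality.** The primed system is lossless, so $\operatorname{Im}\chi'=\chi'\operatorname{Im}\Sigma\,\chi'^\dagger\ge0$ for $\nu>0$. Its diagonal entries are $\operatorname{Im}G$ and $A/|S|^2$. Its lower off-diagonal entry is $(T/S+\bar g/\bar S)/2i$. With the unimodular function $\Theta=\bar S/S$, positivity gives

$$
|T\Theta+\bar g|\le2\sqrt{A\operatorname{Im}G}\quad\text{for almost all }\nu>0.\tag{13}
$$

We test (13) against the function

$$
\psi(s)=\exp\left[\frac1\pi\int_0^\Lambda\frac{s\ln(\nu/\Lambda)}{s^2+\nu^2}\,d\nu\right],\qquad\Lambda>0.\tag{14}
$$

It is analytic in $\operatorname{Re}s>0$, has boundary modulus $\min(1,\sqrt{|\nu|/\Lambda})$, and behaves as $1-\Lambda/(\pi s)$ at infinity. Write $\langle\cdot\rangle_\nu=\int_{\mathbb R}(\cdot)\,d\nu/2\pi$. Then

$$
\langle|1-\psi|^2\rangle_\nu=2\operatorname{Re}\langle1-\psi\rangle_\nu-\langle1-|\psi|^2\rangle_\nu=\frac\Lambda{2\pi}.\tag{15}
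$$

Let $V_1=\kappa\langle|T|^2\rangle_\nu$ and $V_2=\pi^{-1}\int_0^\infty A\,d\nu$. By (6), $V_1+V_2\le v/2$. Equations (12) and (13) give

$$
\langle|\psi|\,|T\Theta+\bar g|\rangle_\nu\le\sqrt{2\omega V_2/\Lambda}.\tag{16}
$$

For a lower bound on the same integral, we decompose

$$
\bar\psi(T\Theta+\bar g)=\overline{\psi g}+T+T(\Theta-1)-(1-\bar\psi)T\Theta .
$$

Integrate with the weight $L^2/(L^2+\nu^2)$ and let $L\to\infty$. By the Poisson formula, the first two terms each give $1/2$. For the third, $2\kappa T=1-S$ implies

$$
2\kappa\operatorname{Re}[T(\Theta-1)]=-2\sin^2(\arg S)\ge-2|1-S|^2 .
$$

Its contribution is therefore at least $-4V_1$. The last term is bounded using (15). Comparison with (16) gives

$$
1-4V_1\le\sqrt{\frac{\Lambda V_1}{2\pi\kappa}}+\sqrt{\frac{2\omega V_2}{\Lambda}} .
$$

Minimising over $\Lambda$ and using $V_1V_2\le v^2/16$, we find $(1-2v)^2\le v\sqrt{\delta/\pi}$ for $v<1/2$. Hence every stable light-matter ground state satisfies

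$$
\boxed{\ \frac1v\le4+\sqrt{\delta/\pi}\ }\tag{17}
$$

## 5. Optimal squeezing and structured atomic spectra.

### 5.1 Six decibels at any decay rate.

Put $X=e^rx$ and $P=e^{-r}p$, with $r>0$. This defines the Bogoliubov mode $\hat\beta=(x+ip)/\sqrt2$. Let $\omega_\beta=-|\omega|e^{2r}$. In the variables $(x,p)$, choose

$$
\Sigma_\infty=\operatorname{diag}(\omega e^{2r}-\omega_\beta,\ \omega e^{-2r}-\omega_\beta)\ge0 .
$$

The cavity term in (4) is then $\omega_\beta\hat\beta^\dagger\hat\beta$. Couple this mode to a band of atomic excitations through

$$
\int_0^\infty\sqrt{j(E)}\,(\hat\beta^\dagger\hat c_E+\mathrm{h.c.})\,dE,\qquad j(E)=\frac{\sin\pi\alpha}{\pi}\,\Gamma^{1+\alpha}E^{-\alpha},\qquad0<\alpha<1 .\tag{18}
$$

The propagator $u(t)$ of $\hat\beta$ has the transform

$$
\hat u(\nu)=\frac{i}{\nu-\omega_\beta+i\kappa+\Gamma^{1+\alpha}(-\nu-i0)^{-\alpha}} .\tag{19}
$$

The denominator has imaginary part at least $\kappa$ throughout the upper half of the $\nu$ plane. Together with the large-$\nu$ decay, this shows that the phase is stable.

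The cavity input supplies a fraction $2\kappa\int|u|^2dt$ of the commutator $[\hat\beta,\hat\beta^\dagger]=1$. The atoms, in their ground state, supply the rest. Equation (6) therefore gives

$$
\begin{aligned}
v&\le2\kappa\int_0^\infty\big[(\operatorname{Re}u)^2+e^{-4r}(\operatorname{Im}u)^2\big]dt+e^{-2r}\Big(1-2\kappa\int_0^\infty|u|^2dt\Big)\\
&\le\kappa\int_0^\infty|u|^2dt+\kappa\operatorname{Re}\int_0^\infty u^2dt+e^{-2r}.
\end{aligned}\tag{20}
$$

We now take $\Gamma\to\infty$ with the other parameters fixed. For $\nu>0$,

$$
|\nu+\Gamma^{1+\alpha}\nu^{-\alpha}e^{i\pi\alpha}|\ge\cos(\pi\alpha/2)\max(\nu,\Gamma).
$$

Hence $\int_0^\infty|\hat u|^2d\nu=O(1/\Gamma)$.

For $\nu<0$, use the variable $z=\nu-\omega_\beta+\Gamma^{1+\alpha}|\nu|^{-\alpha}$, which increases over the whole real line. Its derivative $z'=1+\alpha(\Gamma/|\nu|)^{1+\alpha}$ exceeds one and tends to $1+\alpha$ at fixed $z$. Dominated convergence gives

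$$
\frac\kappa{2\pi}\int_{-\infty}^0|\hat u|^2d\nu=\frac\kappa{2\pi}\int_{-\infty}^\infty\frac{dz}{z'\,(z^2+\kappa^2)}\longrightarrow\frac1{2(1+\alpha)} .
$$

Finally, $\int u^2dt=\langle\hat u(\nu)\hat u(-\nu)\rangle_\nu$ pairs positive with negative frequencies. It tends to zero by the Cauchy-Schwarz inequality. Therefore

$$
\boxed{\ \limsup_{\Gamma\to\infty}v\le\frac1{2(1+\alpha)}+e^{-2r}\ }\tag{21}
$$

for every $\kappa$ and $\Delta_c$. The ordinary one-dimensional band edge, $\alpha=1/2$, already gives 4.8 dB at large $r$. Taking $\alpha\to1$ and $r\to\infty$ gives $1/4$, which matches (11) for $\Delta_c\ge0$.

The mechanism is visible in (19). The upper polariton lies inside the atomic band and is cooled into the squeezed vacuum. The lower polariton, of weight $1/(1+\alpha)$, lies at negative frequency, where the atoms cannot absorb. It retains the noise brought in by cavity loss.

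### 5.2 The good-cavity limit.

To approach (17), we prescribe the normal modes of the lossless system. Let $\varphi$ be smooth and compactly supported in $(0,\infty)$, with $\operatorname{Re}\int\varphi\,dE=1$. Define

$$
f(t)=\operatorname{Re}\int\varphi(E)e^{-iEt}dE,\qquad Q=\int_0^\infty f^2dt,\qquad I=\int|\varphi|\sqrt E\,dE ,
$$

and put $\varphi_\Lambda(E)=\varphi(E/\Lambda)/\Lambda$.

Take $H=\int E\,\hat d_E^\dagger\hat d_E\,dE$, with $X=\int(\xi_1\hat d_E+\mathrm{h.c.})\,dE$ and $P=\int(\xi_2\hat d_E+\mathrm{h.c.})\,dE$, where

$$
2i\xi_2\bar\xi_1=\varphi_\Lambda,\qquad|\xi_1|^2=\frac{b\,|\varphi_\Lambda|}{2\sqrt E},\qquad|\xi_2|^2=\frac{|\varphi_\Lambda|\sqrt E}{2b}.
$$

Then $[X,P]=i$, and the lossless propagator has $\Phi^0_{22}(t)=f(\Lambda t)$.

Split phase space into the $(X,P)$ plane and its symplectic complement. This writes $H$ as a cavity term $\tfrac12R^T\mathsf hR$, linearly coupled to oscillators of positive energy. Here $\mathsf h_{22}=2\int E|\xi_1|^2dE=b\sqrt\Lambda\,I$.

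Choose $b$ so that $\mathsf h_{22}=(1-\epsilon)\omega$, with $0<\epsilon<1$. The other entries are $\mathsf h_{12}=O(\Lambda)$ and $\mathsf h_{11}=O(\Lambda^2/\omega)$. For $\Lambda\ll\omega$ we thus have $\Sigma_\infty=\omega-\mathsf h\ge0$. The construction is an admissible light-matter ground state, with lossless variance

$$
\int|\xi_2|^2dE=\frac{\Lambda I^2}{2(1-\epsilon)\omega}.
$$

Loss replaces $\hat\Phi^0$ by $(1+\kappa\hat\Phi^0)^{-1}\hat\Phi^0$, and applies the same left factor to the atomic noise. In the variables $X\sqrt{\Lambda/\omega}$ and $P\sqrt{\omega/\Lambda}$, the matrix $\hat\Phi^0$ is uniformly $O(1/\Lambda)$. Indeed, its entries are Cauchy transforms of fixed Lipschitz functions of $E/\Lambda$, divided by $\Lambda$.

Take $\Lambda$ of order $\sqrt{\kappa\omega}$. The left factor is then $1+O(\delta^{-1/2})$, so the phase is stable for large $\delta$. Since $\Phi_{21}$ is smaller than $\Phi_{22}$ by a factor of order $\Lambda/\omega$, (6) gives

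$$
v\le(1+o(1))\left[\frac{2\kappa Q}{\Lambda}+\frac{\Lambda I^2}{(1-\epsilon)\omega}\right].
$$

The best $\Lambda$ yields

$$
v\le(1+o(1))\sqrt{\frac{8QI^2}{(1-\epsilon)\delta}} .\tag{22}
$$

It remains to choose $\varphi$. Take $\psi$ from (14) with $\Lambda=1$, and set

$$
\varphi=\frac1{\bar\psi}-\psi=(1-\psi)+\Big(\frac1{\bar\psi}-1\Big).
$$

This function vanishes for $E>1$, and has modulus $(1-E)/\sqrt E$ for $0<E<1$. Thus $I=1/2$.

The second bracket is the conjugate of a function in the Hardy space $H^{3/2}$, so it contributes to $f$ only at negative times. For $t>0$, $f$ therefore has Laplace transform $\pi(1-\psi)$. This gives $f(0)=1$ and, by (15), $Q=\pi/2$. Hence $8QI^2=\pi$.

This $\varphi$ is singular at $E=0$, but it can be smoothed at arbitrarily small cost. First extend it by $\varphi(-E)=\bar\varphi(E)$ and convolve with a narrow, even, smooth probability density of compact support. This multiplies $f$ by a function of modulus at most one, and changes $I$ arbitrarily little. Then remove a small neighbourhood of $E=0$ smoothly, and renormalise.

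Letting $\epsilon\to0$ in (22) and comparing with (17), we conclude that

$$
\boxed{\ \inf_{\text{light-matter ground states}}v=(1+o(1))\sqrt{\frac{\pi\kappa}{|\Delta_c|}}\quad\text{as }-\Delta_c/\kappa\to\infty\ }\tag{23}
$$

### 5.3 Illuminating at and between lattice sites.

Both designs can be approached within the lattice model (2). We first give them bounded spectra. Replace $\Sigma_\infty$ by a smooth band on $[E_0,2E_0]$ with the same static response, and cut off (18) smoothly near $E_0$.

As $E_0\to\infty$, the change $\Delta\Sigma$ stays bounded and tends to zero locally uniformly. In both designs $\chi$ is bounded and vanishes at infinity, so $\sup\|\chi\,\Delta\Sigma\|\to0$. The new response is $(1-\chi\,\Delta\Sigma)^{-1}\chi$, and the new band adds noise $O(1/E_0)$. Stability and the limiting values of $v$ are preserved.

Now take a ring with $N_s$ divisible by four, $U=0$, and tunnelling $t_0=-i|t_0|$ on the bonds $(j,j+1)$. The ground state is a condensate at quasimomentum $\pi/2$, with excitation energies $E_q=2|t_0|(1-\cos q)$.

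Write $\hat b_j=i^j(\sqrt n+\hat c_j)$, and choose $\sum_jJ_{j,j}=0$ so that the mean field vanishes. For $n\to\infty$ at fixed $|g_2|^2n$, only the terms linear in $\hat c_j$ survive:

$$
\hat F=\sqrt n\sum_j\big[(J_{j,j}+iL_j)\,\hat c_j+(J_{j,j}-iL_j)\,\hat c_j^\dagger\big],\qquad L_j=J_{j-1,j}-J_{j,j+1}.\tag{24}
$$

The illumination at the sites sets $J_{j,j}$, and the illumination between them sets $L_j$. Both are arbitrary complex sequences with zero sum. The coefficients of $\hat c_q$ and $\hat c_q^\dagger$ can therefore be chosen independently for every $q\ne0$.

Each mode thus contributes an arbitrary rank-one weight to $\mu$ at energy $E_q$. As $N_s\to\infty$, any measure $\mu$ on $(0,4|t_0|)$ is obtained, including those above once $|t_0|$ is large enough. The complex tunnelling breaks time-reversal symmetry, which allows the complex $\mu$ used in both designs.

## 6. Conclusions.

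We have determined how strongly atoms in equilibrium can squeeze the stationary field of a lossy cavity under a single pump. For $\Delta_c\ge0$ the optimum is exactly 6 dB. The same value is available at all other detunings, however large the decay rate. It exceeds the parametric limit of 3 dB. It also exceeds the estimate (1) of [4] for $0.13\le\kappa/|\Delta_c|\le1$. At $\kappa/|\Delta_c|=0.25$, for example, that estimate is 3.3 dB. The gain requires strong collective coupling to both quadratures and a wide atomic band.

In a good cavity, the linear law (1) cannot hold in a stationary state. The optimal variance scales as $\sqrt{\kappa/|\Delta_c|}$. At $\kappa/|\Delta_c|=0.05$, where (1) gives 10 dB, (17) limits light-matter ground states to less than 8.2 dB. Reaching 10 dB with such states requires $|\Delta_c|>113\,\kappa$.

Two questions remain open. At finite red detuning we have bounds rather than the exact optimum. Over all stable phases, including those that are not light-matter ground states, (11) and (23) place the asymptotic coefficient of $\sqrt{\kappa/|\Delta_c|}$ only between $1/2$ and $\sqrt\pi$. Our limits concern the stationary intracavity field, and do not restrict transient squeezing or the spectrum of the emitted light.

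## References

[1] J. Klinder, H. Keßler, M. R. Bakhtiari, M. Thorwart and A. Hemmerich, Phys. Rev. Lett. **115**, 230403 (2015).

[2] R. Landig et al., Nature **532**, 476 (2016).

[3] F. Mivehvar, F. Piazza, T. Donner and H. Ritsch, Adv. Phys. **70**, 1 (2021).

[4] S. F. Caballero-Benitez and I. B. Mekhov, New J. Phys. **17**, 123023 (2015); arXiv:1508.05640.

[5] S. B. Jäger, T. Schmit, G. Morigi, M. J. Holland and R. Betzholz, Phys. Rev. Lett. **129**, 063601 (2022).

[6] T. Schmit, C.-M. Halati, T. Donner, G. Morigi and S. B. Jäger, arXiv:2508.07853.

[7] F. Piazza and P. Strack, Phys. Rev. A **90**, 043823 (2014).

[8] K. Lenk, J. Li, P. Werner and M. Eckstein, Phys. Rev. B **106**, 245124 (2022).

[9] J. Román-Roche, Á. Gómez-León, F. Luis and D. Zueco, arXiv:2406.11971.

[10] K. Hayashida et al., Sci. Rep. **13**, 2526 (2023).

[11] K. R. Brorsen, arXiv:2610.26732.

[12] M. J. Collett and C. W. Gardiner, Phys. Rev. A **30**, 1386 (1984).

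[13] A. Harwood and A. Serafini, arXiv:1910.07235.

[14] A. Kronwald, F. Marquardt and A. A. Clerk, Phys. Rev. A **88**, 063833 (2013).

[15] R. Dassonneville et al., PRX Quantum **2**, 020323 (2021).

[16] W. Qin, A. Miranowicz and F. Nori, Phys. Rev. Lett. **129**, 123602 (2022).

[17] F. Massel, arXiv:2604.22500.

[18] H. W. Bode, *Network Analysis and Feedback Amplifier Design* (Van Nostrand, 1945).

[19] M. M. Seron, J. H. Braslavsky and G. C. Goodwin, *Fundamental Limitations in Filtering and Control* (Springer, 1997).

[20] S. John and T. Quang, Phys. Rev. A **50**, 1764 (1994).
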